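# Near-linear sampling sets and Prony structures in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one fixed set of O(nk log k log(nk)) integer points detects every nonzero exponential sum with at most k terms in n variables, over every field of characteristic zero. The bases may be any points with nonzero coordinates; no separation or genericity is assumed. The bound is optimal up to the two logarithms. The best previous bound for fixed n was O(k log^{n−1} k). For real bases we obtain a bound linear in k. As a consequence, the main theorems of Kunis, Römer and von der Ohe on Prony structures hold with matrices of near-optimal size.

## 1. Introduction

Let K be a field of characteristic zero and ℕ = {0,1,…}. A *sum with s terms and degree at most Δ* is a function on ℤⁿ of the form

$$f(\alpha)=\sum_{i=1}^s c_i\,\alpha^{\gamma_i}x_i^{\alpha},\qquad c_i\in K^*,\quad x_i\in (K^*)^n,\quad \gamma_i\in\mathbb N^n,\quad |\gamma_i|\le\Delta, \tag{1}$$

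where the pairs $(\gamma_i,x_i)$ are distinct. The $x_i$ are its *bases*. The main case is Δ = 0. Then f is an *exponential sum*, and s is its *rank*. We use the standard fact that the functions $\alpha^\gamma x^\alpha$ are linearly independent on ℕⁿ.

Call A ⊂ ℤⁿ a *k-test set* if no nonzero exponential sum of rank at most k vanishes on A. Equivalently, the monomials with exponents in A interpolate arbitrary data on any k points of $(K^*)^n$. The values on A determine all exponential sums of rank at most r exactly when A is a 2r-test set.

### Previous results

Kunis, Römer and von der Ohe [KRO, Theorem 2.4] characterize Prony structures by factorization through evaluation maps. They deduce that Hankel and Toeplitz matrices are Prony structures for exponential sums [KRO, Theorem 4.4]. Both theorems concern all sufficiently large members of a sequence of index sets exhausting ℕⁿ. How small these index sets can be is governed by test sets; see Section 7.

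To my knowledge, the best previous bound for fixed n comes from the hyperbolic cross

$$\Big\{\alpha\in\mathbb N^n:\prod_i(\alpha_i+1)\le k\Big\},$$

a k-test set of size $\Theta_n(k\log^{n-1}k)$. Its use in this context goes back to [CDGK, DG].

- Sauer [Sa] proved that it is minimal among degree-reducing monomial interpolation sets. He obtained a Hankel method for rank r with $O_n(r^2\log^{2n-2}r)$ evaluations.
- Diederichs, Kolountzakis and Papageorgiou [DKP] showed that $O_n(r\log^{n-1}r)$ predetermined Fourier coefficients determine r point masses on the n-torus. Kolountzakis and Spyridakis [KS] allowed polynomial coefficients when n = 2.

Better bounds are known in other models. Linearly many samples suffice if they are chosen adaptively [CL]. They also suffice for positive real bases, by parameter counting as in [So]. When the frequencies are characters of a fixed finite group of order N, the restricted isometry theorem of Burstein, Iosevich and Krause [BIK] gives O(k log k log N) samples.

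### New results

**Theorem A.** *There is an absolute constant C with the following property. For all n ≥ 1, k ≥ 2 and Δ ≥ 0 there is A ⊂ ℕⁿ with*

$$|A|\le C\,nk\,\log k\,\log(nk)$$

*such that, over every field of characteristic zero, no nonzero sum with at most k terms and degree at most Δ vanishes on A. Conversely, every k-test set over ℂ has at least (n+1)⌊k/2⌋ elements.*

Thus the exponent n−1 of the logarithm is replaced by 2, and the dependence on n is nearly linear. If the available roots of unity are bounded, the logarithms disappear.

**Theorem B.** *For all n, k, w ≥ 1 and Δ ≥ 0 there is A ⊂ ℕⁿ with $|A|\le (n+1)k+w^n$ and the following property. Let K have characteristic zero, and let Γ be a subgroup of $K^*$ in which every root of unity has order dividing w. Then no nonzero sum with at most k terms, degree at most Δ and bases in Γⁿ vanishes on A.*

In particular, 2(n+1)r + 2ⁿ fixed samples determine every exponential sum of rank at most r with bases in $(\mathbb R^*)^n$.

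For J ⊂ ℕⁿ and X ⊂ Kⁿ, let $\mathrm{ev}_J^X:K^J\to K^X$ evaluate polynomials with exponents in J, and let $\mathrm I_J(X)$ be its kernel. Write Z for the zero locus in Kⁿ. In [KRO], a sequence of matrices $Q_d$ with columns indexed by $J_d$ is a *Prony structure* for a vector with support labels X if

$$Z(\ker Q_d)=X\qquad\text{and}\qquad \mathrm I_{J_d}(X)\subseteq\ker Q_d \tag{2}$$

for all large d. The least d from which (2) always holds is the *Prony index*. For an exponential sum, X is its set of bases.

**Theorem C.** *There are sets $I_d\subseteq J_d\subset\mathbb N^n$, of size O(nd log d log(nd)) for d ≥ 2, such that the following hold in characteristic zero.*

1. *Let $X\subset(K^*)^n$ and d ≥ |X|. For any matrix $Q_d$ with columns indexed by $J_d$, these conditions are equivalent:*
   - *(i) condition (2) holds;*
   - *(ii) $Q_d=\eta\circ \mathrm{ev}_{J_d}^X$ for an injective linear map η;*
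   - *(iii) $\ker Q_d=\mathrm I_{J_d}(X)$.*
2. *For every exponential sum f, the matrices (f(α+β)) and (f(β−α)), with $\alpha\in I_d$ and $\beta\in J_d$, form Prony structures of index at most rank f.*

*Conversely, over ℂ, any Prony structure whose index is at most the rank for every exponential sum has at least (n+1)⌊(d+1)/2⌋ columns at level d.*

The matrices in part 2 use $O(n^2d^2\log^2d\,\log^2(nd))$ evaluations.

**Scope.** Theorems A and C improve the known orders of growth for every fixed n ≥ 4. They match them for n = 3, and the hyperbolic cross remains smaller for n ≤ 2. Theorem B beats the hyperbolic cross for every fixed n ≥ 2 and w. The question from [DKP], whether O(r) samples suffice for arbitrary point masses on the 2-torus, is not settled here. Our sample points are not explicit and may have very large coordinates. No numerical stability is claimed.

**Plan.** A counterexample to Theorem A or B involves finitely many field elements, and these generate a field that embeds in ℂ. So in Sections 2–6 we take K = ℂ. Put $T=(\mathbb C^*)^n$ and [m] = {1,…,m}, and let $\mu_M$ be the group of M-th roots of unity.

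One would like each new sample to lower the dimension of the family of sums vanishing on the earlier samples. Roots of unity obstruct this, because they allow a sum to vanish on most of ℤⁿ. We first choose random auxiliary points $\beta_j$ that handle all bases of finite order (Sections 2 and 3). We then deform away roots of unity of large order (Section 4). Finally we replace each $\beta_j$ by a point $\alpha_j$ for which the dimension count works (Section 5).

## 2. A sampling inequality

The following lemma is a one-sided form of the entropic descent estimate of [BIK]. The version we need has no orthogonality assumption, so we prove it. The proof uses the multiplicative weights potential and Vapnik–Chervonenkis double sampling.

**Lemma 1.** *Let Ω be a finite set and Φ a finite set of functions Ω → [−1,1]. Suppose max(1, log|Φ|) ≤ H ≤ m, and put Λ = log(4m/H). Choose $\beta_1,\dots,\beta_m$ independently and uniformly from Ω. With probability at least 9/10, every f in the convex hull of Φ satisfies*

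$$m\,\mathbb E_\Omega f^2\le192\sum_{j=1}^m f(\beta_j)^2+2880H\Lambda. \tag{3}$$

*Proof.* Fix $z_1,\dots,z_{2m}\in\Omega$ and write $f_i=f(z_i)$.

**Step 1: approximation.** For $w\in\mathbb R^{2m}$, let $q_w$ be the probability distribution on Φ proportional to $\exp(\sum_i w_i\phi_i)$. Put $g_w=\sum_\phi q_w(\phi)\phi$.

Let $f=\sum_\phi p(\phi)\phi$ be a convex combination. The relative entropy $\Psi(w)=\sum_\phi p(\phi)\log(p(\phi)/q_w(\phi))$ is nonnegative, and Ψ(0) ≤ H. By Hoeffding's lemma, adding t to $w_i$ changes Ψ by

$$-tf_i+\log\sum_\phi q_w(\phi)e^{t\phi_i}\le -t\big(f_i-(g_w)_i\big)+t^2/2 .$$

Start at w = 0 and run phases ℓ = 0,1,…, with $\varepsilon_\ell=2^{-\ell}$. In phase ℓ, as long as some i has $|f_i-(g_w)_i|>\varepsilon_\ell$, add $\pm\varepsilon_\ell$ to $w_i$, using the sign of $f_i-(g_w)_i$. Each step lowers Ψ by at least $\varepsilon_\ell^2/2$. Hence the numbers $N_\ell$ of steps satisfy $\sum_\ell N_\ell\varepsilon_\ell^2\le2H$.

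At the end of phase ℓ we have $w=\varepsilon_\ell v_\ell$, where $v_\ell\in\mathbb Z^{2m}$ and $\|v_\ell\|_1\le\sum_{h\le\ell}2^{\ell-h}N_h$. Therefore

$$\sum_\ell\varepsilon_\ell^2\|v_\ell\|_1\le4H. \tag{4}$$

For $v\in\mathbb Z^{2m}$ put $E_{\ell,v}=\{i:|(g_{\varepsilon_\ell v})_i|>2\varepsilon_\ell\}$. This family of sets does not depend on f, and

$$\{i:|f_i|>3\varepsilon_\ell\}\subseteq E_{\ell,v_\ell}\subseteq\{i:|f_i|>\varepsilon_\ell\}. \tag{5}$$

**Step 2: random splitting.** Independently for each j ≤ m, put one of j, j+m into I and the other into I′, uniformly at random. For any fixed E ⊆ [2m],

$$\mathbb E\,(3/2)^{|E\cap I'|-2|E\cap I|}\le1,$$

because each pair contributes a factor 1, (3/2+4/9)/2 or 2/3. So the event |E∩I′| > 2|E∩I| + u has probability at most $e^{-u/3}$ for u ≥ 0. Also

$$\sum_{v\in\mathbb Z^{2m}}e^{-\Lambda\|v\|_1}=\Big(1+\frac{2e^{-\Lambda}}{1-e^{-\Lambda}}\Big)^{2m}\le e^{2H}.$$

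Thus, except with probability at most $\sum_\ell e^{-\ell-4}<1/20$, all ℓ and v satisfy

$$|E_{\ell,v}\cap I'|\le2|E_{\ell,v}\cap I|+3\big(\Lambda\|v\|_1+2H+\ell+4\big). \tag{6}$$

For |y| ≤ 1 we have

$$y^2\le36\sum_{\ell:\,3\varepsilon_\ell<|y|}\varepsilon_\ell^2,\qquad \sum_{\ell:\,\varepsilon_\ell<|y|}\varepsilon_\ell^2\le\tfrac43y^2 .$$

Take $v=v_\ell$ in (6), multiply by $36\varepsilon_\ell^2$ and sum over ℓ. By (4) and (5), every f in the convex hull then satisfies

$$\sum_{i\in I'}f_i^2\le96\sum_{i\in I}f_i^2+1440H\Lambda. \tag{7}$$

**Step 3: conclusion.** Now let the $z_i$ be independent and uniform. The halves indexed by I and I′ are independent samples of size m. Suppose (3) fails on the half I, and fix a violating f. The sum $\sum_{I'}f_i^2$ has mean $\mu=m\mathbb Ef^2>8$ and variance at most μ. By Chebyshev's inequality it is at least μ/2 with probability at least 1/2, and then (7) fails. Hence (3) fails with probability at most 1/10. ∎

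## 3. The auxiliary points

Torsion points of T can be arbitrarily close to each other. Galois conjugation separates them by an amount that does not depend on their orders.

**Lemma 2.** *Let k ≥ 2, let $\varepsilon=1/(49k^4)$, and let X ⊂ T consist of at most k torsion points. The cyclotomic field generated by their coordinates has an automorphism σ with the following property. For all distinct x, y ∈ X, some coordinate of σ(x/y) equals $e^{2\pi i\theta}$ with dist(θ,ℤ) ≥ ε.*

*Proof.* Choose σ uniformly. For each unordered pair x, y, fix a coordinate ζ ≠ 1 of x/y, and let q be its order. Then $\sigma(\zeta)=e^{2\pi ia/q}$, where a is uniform among the units modulo q. If q ≤ 1/ε, the required bound always holds.

Suppose q > 1/ε. By inclusion–exclusion, at most $\varepsilon\varphi(q)+2^{\omega(q)}$ integers in [1, εq] are coprime to q. Here ω(q) is the number of prime divisors of q. Moreover,

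$$\frac{2^{\omega(q)}\sqrt q}{\varphi(q)}\le\prod_{p\mid q}\frac{2\sqrt p}{p-1}\le\sqrt{30}<6,$$

since only p = 2, 3, 5 give factors above 1. So the pair fails with probability at most $2\varepsilon+12\sqrt\varepsilon\le2/k^2$. There are fewer than k²/2 pairs. ∎

Given a list $\beta_1,\dots,\beta_m\in\mathbb N^n$, a finite X ⊂ T and S ⊆ [m], define

$$U(X,S)=\Big\{u\in\mathbb C^X:\ \sum_{x\in X}u_xx^{\beta_j}=0\ \text{ for all }j\notin S\Big\}.$$

**Proposition 3.** *Let $C_0$ be a sufficiently large absolute constant. Let n ≥ 1, k ≥ 2 and $m=\lceil C_0nk\log k\log(nk)\rceil$. There are $\beta_1,\dots,\beta_m\in\mathbb N^n$ with the following two properties.*

**(R)** *For every set X of at most k torsion points and every S ⊆ [m],*
$$m\dim U(X,S)\le768\,|X|\,|S|.$$

**(G)** *For every D ≤ k and every set of at most D real affine functions on ℝⁿ, there are at most 2(n+1)D indices j such that two distinct functions of the set agree at $\beta_j$.*

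*Proof.* Let $L=m^7$ and Ω = {0,…,L−1}ⁿ. Choose the $\beta_j$ independently and uniformly from Ω.

**Property (R).** Let Φ consist of the functions

$$\alpha\mapsto\cos\big(2\pi(a_0+\langle a,\alpha\rangle)/m^{10}\big),\qquad (a_0,a)\in\mathbb Z^{n+1}.$$

Put H = 10(n+1) log m, so that log|Φ| ≤ H. Since $\log m=O(\log C_0\cdot\log(nk))$, we have m/H ≥ λ k log k, where λ depends only on $C_0$ and tends to infinity with it. The function t/log(4t) is increasing for t ≥ 1. For large $C_0$ we therefore have H ≤ m and

$$6600\,kH\Lambda\le m/4. \tag{8}$$

We show that the conclusion of Lemma 1 implies (R).

The dimension of U(X,S) is the corank of a matrix over a cyclotomic field, so it is invariant under Galois conjugation of X. We may thus assume that X is separated as in Lemma 2. Summing a geometric series in the separating coordinate gives

$$|\mathbb E_\Omega(x/y)^\alpha|\le\frac1{2L\varepsilon}\le\frac1{2k}\qquad(x\ne y\text{ in }X).$$

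Hence, if $f(\alpha)=\sum_xu_xx^\alpha$ with $\|u\|_2=1$, then $\mathbb E_\Omega|f|^2\ge1/2$.

The real and imaginary parts of $f/\|u\|_1$ are convex combinations of functions $\cos2\pi(\theta_0+\langle\theta,\alpha\rangle)$. After rounding $\theta_0$ and θ, each part lies within $\pi nL/m^{10}\le1/m$ of the convex hull of Φ, uniformly on Ω. This rounding changes squares by at most 2/m. Apply (3) to both approximants, add, and use $\|u\|_1^2\le k$. We obtain

$$m/2\le m\,\mathbb E_\Omega|f|^2\le192\sum_j|f(\beta_j)|^2+6600\,kH\Lambda .$$

By (8), $\sum_j|f(\beta_j)|^2\ge m/768$.

Sum this inequality over an orthonormal basis of U(X,S). Indices j ∉ S contribute zero. Each j ∈ S contributes at most $\sum_x|x^{\beta_j}|^2=|X|$, by Bessel's inequality. So (R) holds with probability at least 9/10.

**Property (G).** Fix 1 ≤ D ≤ k and put h = (n+1)D. Fix indices $j_1<\dots<j_{2h}$ and pairs $(a_\nu,b_\nu)\in[D]^2$ for ν ≤ 2h. There are at most $(mD^2)^{2h}$ such choices.

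Let $W_\nu$ be the vector space of D-tuples $(\ell_1,\dots,\ell_D)$ of affine functions satisfying

$$\ell_{a_\tau}(\beta_{j_\tau})=\ell_{b_\tau}(\beta_{j_\tau})\qquad\text{for all }\tau\le\nu.$$

Then $\dim W_0=h$. Call step ν *idle* if $W_\nu=W_{\nu-1}$ although $W_{\nu-1}$ contains a tuple with $\ell_{a_\nu}\ne\ell_{b_\nu}$. A nonzero affine function vanishes on at most a fraction 1/L of Ω. So, conditionally on the earlier points, a step is idle with probability at most 1/L.

If (G) fails, then for some D and some such choice, $W_{2h}$ contains a tuple with $\ell_{a_\nu}\ne\ell_{b_\nu}$ for all ν. At most h steps lower the dimension, so at least h steps are idle. Thus (G) fails with probability at most

$$\sum_{D=1}^k(mD^2)^{2h}\,2^{2h}L^{-h}\le\sum_{D\ge1}(4/m)^{(n+1)D}<\tfrac12 .$$

Therefore (R) and (G) hold together with positive probability. ∎

## 4. Deforming roots of unity of large order

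We use the following theorem of Mann [Ma]. *Suppose $a_1\zeta_1+\dots+a_h\zeta_h=0$, where the $a_i$ are nonzero integers, the $\zeta_i$ are roots of unity, and no proper nonempty subsum vanishes. Then the order of each $\zeta_i/\zeta_{i'}$ divides the product of the primes up to h.*

**Lemma 4.** *Given k and $\beta_1,\dots,\beta_m\in\mathbb N^n$, there is M ≥ 1 with the following property. Let s ≤ k, let $y_1,\dots,y_s\in T$ be torsion points, not necessarily distinct, and let $c\in\mathbb C^s$. Then there are $e_1,\dots,e_s\in\mathbb Z^n$ and $\tilde c_1,\dots,\tilde c_s\in\mathbb C(z)$ such that:*

*(a) if $e_i=e_{i'}$, then $y_i/y_{i'}\in\mu_M^n$;*

*(b) for all j ∈ [m] and P ⊆ [s],*

$$\sum_{i\in P}c_iy_i^{\beta_j}=0\iff\sum_{i\in P}\tilde c_i\,y_i^{\beta_j}z^{\langle e_i,\beta_j\rangle}=0\ \text{ in }\mathbb C(z).$$

*Proof.* It suffices to treat each s separately and multiply the resulting values of M.

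Let $Y=(Y_1,\dots,Y_s)$ consist of ns indeterminates. Let W(Y) be the matrix with rows indexed by the pairs (j,P) and columns indexed by i ∈ [s]. Its entry is $Y_i^{\beta_j}$ if i ∈ P, and 0 otherwise. Every minor is an integer polynomial with at most s! terms. Let $\mathcal D\subset\mathbb Z^{ns}$ be the finite set of differences of exponent vectors occurring in these minors. Let $M_0$ be the product of the primes up to s!.

For $y=(y_1,\dots,y_s)$, let G be the subgroup of $\mathbb Z^{ns}$ generated by

$$\{\delta\in\mathcal D:y^\delta\in\mu_{M_0}\}.$$

Only finitely many groups G occur as y varies. So there is $M_1\ge1$ with $M_1(\mathbb QG\cap\mathbb Z^{ns})\subseteq G$ for all of them. Put $M=M_0M_1$.

A vector space over an infinite field is not a finite union of proper subspaces. We can therefore choose an integer vector $e=(e_1,\dots,e_s)$ in $G^\perp\subseteq\mathbb Q^{ns}$ such that $e_i=e_{i'}$ only if this equality holds on all of $G^\perp$. In that case, the exponent vector δ of each coordinate of $Y_i/Y_{i'}$ lies in $(G^\perp)^\perp=\mathbb QG$. Then $M_1\delta\in G$, so $(y^\delta)^M=1$. This proves (a).

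Put $y(z)=(y_iz^{e_i})_i$, so that $y(z)^\delta=y^\delta z^{\langle e,\delta\rangle}$. Suppose a minor vanishes at y, and split its terms into minimal vanishing subsums. By Mann's theorem, the exponent vectors within one subsum differ by elements of G. Substituting y(z) for y therefore multiplies each subsum by a single power of z. So the minor vanishes at y(z). The converse follows by setting z = 1.

Thus every set of rows has the same rank in W(y) over ℂ as in W(y(z)) over ℂ(z). Let R index the rows of W(y) that annihilate c. No other row lies in their span, and the same is then true in W(y(z)). Since ℂ(z) is infinite, some $\tilde c\in\mathbb C(z)^s$ is annihilated by exactly the rows of W(y(z)) indexed by R. This is (b). ∎

## 5. Choosing the sample points

Let $\mathcal R$ be the algebra of functions on ℕⁿ spanned by all $\alpha^\gamma x^\alpha$. By linear independence, it is the monoid algebra $\mathbb C[\mathbb N^n\times T]$. For β ∈ ℕⁿ, define a ring homomorphism

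$$\rho_\beta:\mathcal R\to\mathbb C[\mathbb N^n\times(T/T_{\rm tors})],\qquad \alpha^\gamma x^\alpha\mapsto x^\beta\,[\gamma,\bar x].$$

The target is a polynomial ring over the group algebra of a torsion-free abelian group, so it is a domain. Hence a product of elements outside $\ker\rho_\beta$ is a nonzero function. In other words:

(∗) *If finitely many $f_i\in\mathcal R$ satisfy $\rho_\beta(f_i)\ne0$, then some α ∈ ℕⁿ satisfies $f_i(\alpha)\ne0$ for all i.*

Fix k, Δ, M and a list $\beta_1,\dots,\beta_m$. A *block representation* of $f\in\mathcal R$ is an expression

$$f(\alpha)=\sum_{p=1}^t\alpha^{\gamma_p}\,\xi_p^\alpha\,g_p(\alpha),\qquad g_p(\alpha)=\sum_{\eta\in X_p}u_{p,\eta}\,\eta^\alpha,$$

with $|\gamma_p|\le\Delta$, $\xi_p\in T$, $X_p\subseteq\mu_M^n$, $0\ne u_p\in\mathbb C^{X_p}$ and $\sum_p|X_p|\le k$. To it we attach

$$S=\{j:g_p(\beta_j)\ne0\text{ for some }p\},\qquad d_p=\dim U(X_p,S),\qquad D=\sum_pd_p. \tag{9}$$

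Since $0\ne u_p\in U(X_p,S)$, we have t ≤ D ≤ k.

The next lemma uses the familiar method of cutting a parameter variety by successive hypersurfaces; compare [HS]. Its bound depends on D, which may be much smaller than k.

**Lemma 5.** *There are $\alpha_1,\dots,\alpha_m\in\mathbb N^n$ such that, whenever f vanishes at all $\alpha_j$, every block representation of f satisfies*

$$\#\{j:\rho_{\beta_j}(f)\ne0\}\le(n+1)D.$$

*Proof.* Call $(t,(\gamma_p),(X_p),S)$ the *type* of a block representation. There are finitely many types. To each type attach the affine variety

$$Y_0=\prod_{p=1}^t\big(T\times U(X_p,S)\big),\qquad \dim Y_0=nt+D\le(n+1)D .$$

A point $y=(\xi_p,u_p)_p\in Y_0$ defines $F_y\in\mathcal R$ by the formula for a block representation, where we now allow $u_p=0$. For fixed α, the value $F_y(\alpha)$ is a regular function of y.

Suppose $\alpha_1,\dots,\alpha_{j-1}$ have been chosen. For each type put

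$$Y_{j-1}=\{y\in Y_0:F_y(\alpha_1)=\dots=F_y(\alpha_{j-1})=0\}.$$

Consider every irreducible component of every such $Y_{j-1}$. If the component contains a point y with $\rho_{\beta_j}(F_y)\ne0$, select one such point. By (∗), we can choose $\alpha_j$ with $F_y(\alpha_j)\ne0$ for all of the finitely many selected points.

Now let f vanish at all $\alpha_j$. A block representation gives a type and a point $y\in Y_m$ with $F_y=f$. Suppose $\rho_{\beta_j}(f)\ne0$. Then every component of $Y_{j-1}$ through y has a selected point, so it is not contained in $Y_j$. Hence the local dimensions satisfy $\dim_yY_j<\dim_yY_{j-1}$. This can happen for at most $\dim Y_0$ indices j. ∎

## 6. Proofs of Theorems A and B

For f as in (1), partition [s] into *classes*: i and i′ lie in the same class if $\gamma_i=\gamma_{i'}$ and $x_i/x_{i'}$ is torsion. In each class Q choose one base $\xi_Q$, and write $x_i=\xi_Qy_i$ for i ∈ Q. The $y_i$ are torsion points, and they are distinct within each class. By the definition of $\rho_\beta$,

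$$\rho_\beta(f)=0\iff\sum_{i\in Q}c_iy_i^\beta=0\ \text{ for every class }Q. \tag{10}$$

### Proof of Theorem A

Choose the $\beta_j$ by Proposition 3, then M by Lemma 4, and then the $\alpha_j$ by Lemma 5. Put $A=\{\alpha_1,\dots,\alpha_m\}$. Suppose that f as in (1), with 1 ≤ s ≤ k, vanishes on A.

Apply Lemma 4 to $(y_i)$ and $(c_i)$. Split each class into *blocks* according to the value of $e_i$, and write $e_P$ for the value on a block P. By Lemma 4(a), the bases in a block lie in one coset of $\mu_M^n$. So the blocks give a block representation of f, in which $g_P(\beta_j)$ is a nonzero multiple of $\sum_{i\in P}c_iy_i^{\beta_j}$. Let S, $d_P$ and D ≥ 1 be as in (9). We claim that

$$|S|\le3(n+1)D. \tag{11}$$

By Lemma 5, it suffices to show that at most 2(n+1)D indices j ∈ S satisfy $\rho_{\beta_j}(f)=0$. Put

$$w_{P,j}=\sum_{i\in P}\tilde c_i\,y_i^{\beta_j}\in\mathbb C(z).$$

Since $e_i$ is constant on P, Lemma 4(b) shows that $w_{P,j}=0$ exactly when $g_P(\beta_j)=0$. In particular, $(\tilde c_i)_{i\in P}$ solves the linear system defining $U(X_P,S)$. This system has coefficients in ℂ, so $(\tilde c_i)_{i\in P}$ is a ℂ(z)-linear combination of $d_P$ constant vectors. Therefore $w_{P,1},\dots,w_{P,m}$ lie in a ℂ-subspace of ℂ(z) of dimension at most $d_P$.

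Nonzero rational functions with distinct orders at z = 0 are linearly independent over ℂ. So, for fixed P, the nonzero $w_{P,j}$ have at most $d_P$ different orders. It follows that the set $\mathcal L$ of affine functions

$$\beta\mapsto\langle e_P,\beta\rangle+\operatorname{ord}_0w_{P,j}\qquad(P\text{ a block},\ j\in[m],\ w_{P,j}\ne0)$$

has at most D elements.

Let j ∈ S satisfy $\rho_{\beta_j}(f)=0$. Choose a class Q containing a block P with $w_{P,j}\ne0$. By (10) and Lemma 4(b),

$$\sum_{\text{blocks }P\subseteq Q}z^{\langle e_P,\beta_j\rangle}\,w_{P,j}=0 .$$

Not all summands are zero, so the least order at z = 0 is attained by at least two of them. Different blocks in Q have different vectors $e_P$. Thus two distinct members of $\mathcal L$ agree at $\beta_j$. By (G), this happens for at most 2(n+1)D indices j. This proves (11).

Now sum (R) over the blocks and use (11):

$$mD\le768\sum_P|X_P|\,|S|\le2304\,(n+1)kD .$$

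Thus m ≤ 2304(n+1)k, which is false when $C_0$ is large. This proves the upper bound.

For the lower bound, let A be a k-test set over ℂ and put r = ⌊k/2⌋. The tuples $(x_i,c_i)_{i\le r}$ with distinct $x_i\in T$ and nonzero $c_i$ form a variety of dimension (n+1)r. Evaluation on A is a morphism from this variety to $\mathbb C^A$. Its fibres are finite, because the values on A determine the tuple up to order. Hence |A| ≥ (n+1)r. ∎

### Proof of Theorem B

Let m be the least multiple of $w^n$ exceeding (n+1)k, so that $m\le(n+1)k+w^n$. Let $\beta_1,\dots,\beta_m$ cover the residue classes of ℤⁿ modulo w equally often. For $X\subseteq\mu_w^n$, orthogonality of characters gives

$$\sum_j\Big|\sum_{x\in X}u_xx^{\beta_j}\Big|^2=m\|u\|_2^2 .$$

The Bessel argument in Proposition 3 then yields m dim U(X,S) ≤ |X||S|.

Choose the $\alpha_j$ by Lemma 5 with M = w, and let A be the set of these points. Suppose a nonzero f as in the theorem vanishes on A. Each $y_i$ is a torsion point of Γⁿ, so it lies in $\mu_w^n$. The classes themselves therefore give a block representation. By (10), its set S equals $\{j:\rho_{\beta_j}(f)\ne0\}$. Lemma 5 now gives

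$$mD\le k|S|\le(n+1)kD$$

with D ≥ 1. This contradicts the choice of m. ∎

## 7. Proof of Theorem C

Let $I_d$ be a (d+2)-test set from Theorem A with the point 0 added. Put

$$J_d=I_d\cup(I_d+\mathbf 1),\qquad \mathbf 1=(1,\dots,1).$$

Let $X\subset(K^*)^n$ with |X| ≤ d. The test property makes $\mathrm{ev}_{I_d}^X$ and $\mathrm{ev}_{J_d}^X$ surjective. We claim that

$$Z(\mathrm I_{J_d}(X))=X. \tag{12}$$

The inclusion ⊇ is clear. Let y ∈ Kⁿ lie in the left side. Evaluation at y vanishes on $\ker\mathrm{ev}_{J_d}^X$, so there are $\lambda_x\in K$ with

$$y^\alpha=\sum_{x\in X}\lambda_xx^\alpha\qquad(\alpha\in J_d). \tag{13}$$

Taking α = 0 shows that some $\lambda_x$ is nonzero. Comparing (13) at α and at α + **1** gives

$$\sum_{x\in X}\lambda_x(x^{\mathbf 1}-y^{\mathbf 1})x^\alpha=0\qquad(\alpha\in I_d).$$

By the test property, all these coefficients vanish. So $y^{\mathbf 1}=x^{\mathbf 1}\ne0$ for some x ∈ X, and hence $y\in(K^*)^n$. If y ∉ X, then (13) gives a nonzero exponential sum of rank at most d+1 vanishing on $I_d$. This is impossible, which proves (12).

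**Part 1.** The first condition in (2) implies $\ker Q_d\subseteq\mathrm I_{J_d}(X)$, so (i) implies (iii). By (12), (iii) implies (i). Conditions (ii) and (iii) are equivalent because $\mathrm{ev}_{J_d}^X$ is surjective.

**Part 2.** Let f have set of bases X, let $D_f$ be the diagonal matrix of its coefficients, and let d ≥ |X|. As in [KRO, Lemma 4.3], the Hankel and Toeplitz matrices are

$$(\mathrm{ev}_{I_d}^{X})^{\top}D_f\,\mathrm{ev}_{J_d}^X\qquad\text{and}\qquad(\mathrm{ev}_{I_d}^{X^{-1}})^{\top}D_f\,\mathrm{ev}_{J_d}^X .$$

The transposed factors are injective and $D_f$ is invertible. So (ii) holds for every d ≥ rank f.

**The converse.** Take any Prony structure over ℂ whose index is always at most the rank, and let $J'_d$ be its column set at level d. Suppose $J'_d$ is not a (d+1)-test set. Then a relation (13) holds on $J'_d$ for some X ⊂ T with |X| ≤ d and some y ∈ T∖X.

For an exponential sum with set of bases X, condition (2) holds at level d and forces $\ker Q_d=\mathrm I_{J'_d}(X)$. The relation then puts y in $Z(\ker Q_d)=X$, a contradiction. So $J'_d$ is a (d+1)-test set, and the lower bound of Theorem A applies. ∎

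**Remark (bases with zero coordinates).** Exponential sums on ℕⁿ with bases anywhere in Kⁿ can be handled at the cost of a factor 2ⁿ. For each nonempty σ ⊆ [n], take a k-test set in $\mathbb N^\sigma$, translate it by **1**, and pad it with zeros. Translation preserves the test property. For σ = ∅ take {0}.

A nonzero sum of rank at most k is nonzero at some point α; let σ be the support of α. On the points with support σ, the sum agrees with a nonzero sum of rank at most k with bases in $(K^*)^\sigma$. So the union of the chosen sets detects it. Take this union, with k = d+2, as both $I_d$ and $J_d$. Then (12) follows directly from (13), and part 1 and the Hankel case of part 2 hold for all X ⊂ Kⁿ with |X| ≤ d.
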